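\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\characteristic}{char}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
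\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\BGm}{\mathbf{B}\mathbf{G}_m}

\begin{document}

\title{Derived Invariance of Liftability via Endomorphism Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be derived equivalent smooth proper schemes, and suppose that $Y$ has no nonzero global bivector field. Kurama proved that if $X$, or just $X\times\BGm$, lifts to an artinian local ring, then so does $Y$. We give a short, self-contained proof by classical homological algebra. The coordinate rings of the lift of $Y$ are obtained as endomorphism rings of complexes on the lift of $X$. The argument works in every characteristic and needs only a fully faithful functor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
A deformation of a variety deforms its derived category, and so it ought to deform any other variety with the same derived category. Toda's first order results (\cite{Toda}) show that the induced deformation may be twisted and noncommutative. It is therefore unclear whether the existence of an honest deformation passes from one variety to the other. In mixed characteristic, this is a question of Lieblich.

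\begin{question}[{see \cite[Question 2.7]{AB}}]
Among smooth proper varieties in characteristic $p$, does liftability to characteristic $0$, or to a given artinian ring, depend only on the derived category?
\end{question}

The purpose of this paper is to give a simple proof of the following partial answer.

\begin{theorem}[{Kurama \cite[Theorem 1.2]{Kurama}}]\label{theorem-main}
Let $k$ be a field of positive characteristic, the residue field of a complete noetherian local ring $\Lambda$, and let $A$ be an artinian local $\Lambda$-algebra equipped with a $\Lambda$-algebra map to $k$. Suppose that $X$ and $Y$ are derived equivalent smooth proper $k$-schemes with $\rH^0(Y,\bigwedge^2\rT_{Y/k})=0$. If $X$ or $X\times\BGm$ lifts to $A$, then $Y$ lifts to $A$.
\end{theorem}

Here is the idea. For an affine open $j_U:U\to Y$, let $E_U$ be the complex on $X$ corresponding to $j_{U*}\cO_U$. Its endomorphism ring is $\cO_Y(U)$, and its other self-Ext groups vanish. It therefore extends to any lift of $X$, and the endomorphism ring $R_U$ of the extension is a flat associative deformation of $\cO_Y(U)$. The rings $R_U$ come with restriction maps, defined up to conjugation. The leading terms of their commutators glue to a bivector field on $Y$, so the hypothesis forces them to be commutative. Conjugation is then trivial, and the schemes $\Spec R_U$ glue to a lift of $Y$.

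\begin{remark}
With the extra assumptions $\rH^1(Y,\cO_Y)=\rH^2(Y,\cO_Y)=0$, the statement about lifts of $X$ goes back to Moore (\cite[Corollary 1.4]{Moore}) and to unpublished work of Kurama and Perry (see \cite[Remark 1.3]{Kurama}). The proofs in \cite{Moore} and \cite{Kurama} compare two formal moduli problems, and compute the comparison on tangent complexes using Atiyah classes and the Hochschild--Kostant--Rosenberg map. For the general case, Kurama also develops the deformation theory of gerbes over derived stacks and of their twisted derived categories. We use none of these tools. Nor do we deform a Fourier--Mukai kernel or use a moduli space of complexes, as is done for K3 surfaces in \cite{LO} and for Calabi--Yau varieties in \cite{Rienks}.

Kurama's methods also identify entire deformation functors (\cite[\S1.2.6]{Kurama}). We do not reprove those further results.
\end{remark}

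\begin{remark}
Our technique comes from the deformation theory of abelian categories. The lifting of injectives in \S\ref{section-complexes} is due to Lowen and Van den Bergh (\cite{LVdB}), and the lifting of differentials to Lowen (\cite{Lowen-obstruction}); we include proofs of the cases we need. The closest precedent for \S\ref{section-construction} is \cite[Theorem 1.3]{Lowen-algebroid}, which builds on \cite{Kontsevich} and \cite{LVdB}. There, a deformation of the abelian category of modules on a ringed space is turned into a twisted presheaf of rings by lifting the objects $\cO_U$. That the leading term of a commutator is a biderivation is a basic fact of deformation quantization. Our contribution is to observe that the rings can be built directly on a lift of $X$, using nothing about the equivalence except its effect on Ext groups, and that this proves Theorem \ref{theorem-main}.
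\end{remark}

\subsection{Other results}
The proof uses neither properness nor essential surjectivity. We actually prove the following statement, which contains Theorem \ref{theorem-main}.

\begin{theorem}[Theorem \ref{theorem-lift}]
Let $A$ be an artinian local ring with arbitrary residue field $k$. Let $X$ and $Y$ be separated $k$-schemes with $Y$ smooth, and let $\Dqc(Y)\to\Dqc(X)$ be a fully faithful $k$-linear exact functor. If $\rH^0(Y,\bigwedge^2\rT_{Y/k})=0$ and $X$ or $X\times\BGm$ lifts to $A$, then $Y$ lifts to $A$.
\end{theorem}

In \S\ref{section-square-zero}, which is not needed for Theorem \ref{theorem-main}, the same rings give a quick proof of Moore's result that liftability to $W_2(k)$ is a derived invariant in odd characteristic.

\subsection{Conventions}
\begin{enumerate}
\item Throughout, $(A,\fm)$ is an artinian local ring with residue field $k$, and $\otimes$ means $\otimes_A$. The ring $A$ of Theorem \ref{theorem-main} is of this kind, and $\Lambda$ plays no further role.

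\item A \textbf{lift} of a vector space, algebra, scheme or algebraic stack over $k$ is a flat object of the same kind over $A$, together with an identification of its reduction modulo $\fm$ with the given object. Allowing derived lifts, as in \cite{Kurama}, gives nothing new. Indeed, if $\Spec B$ is a smooth chart of a derived lift of a classical stack, then $k\otimes^{\mathrm{L}}B$ is discrete. By induction on length, so is $M\otimes^{\mathrm{L}}B$ for every finite $A$-module $M$, which means that $B$ is discrete and flat.

\item $\rD(\cO_X)$ is the ordinary derived category of all $\cO_X$-modules, and $\Dqc(X)$ is the full subcategory of complexes with quasi-coherent cohomology. A \textbf{derived equivalence} is a $k$-linear exact equivalence $\Dqc(Y)\simeq\Dqc(X)$. An equivalence of the $k$-linear $\infty$-categories, as in \cite{Moore} and \cite{Kurama}, gives one by passing to homotopy categories.

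For smooth proper schemes, a $k$-linear exact equivalence $\Db(Y)\simeq\Db(X)$ also gives one. On each connected component it is a Fourier--Mukai transform by the main theorem of \cite{Olander}. On $\Dqc$, this transform preserves direct sums and is an equivalence on the compact generators, so it is an equivalence.
\end{enumerate}

\section{Basic results on lifts}\label{section-basic}

\subsection{Flatness and gluing}
The first lemma supplies every flatness statement in the paper.

\begin{lemma}\label{lemma-flat}
Let $(T^i)_{i\in\mathbf{Z}}$ be covariant $A$-linear functors from finite $A$-modules to $A$-modules, taking short exact sequences to long exact sequences. If $T^{-1}(k)=T^1(k)=0$, then the map $T^0(A)\to T^0(k)$ makes $T^0(A)$ a lift of $T^0(k)$. In particular, this conclusion holds for any exact $A$-linear functor $T^0$.
\end{lemma}
\begin{proof}
By induction on length, $T^{-1}$ and $T^1$ vanish identically, so $T^0$ is exact. The natural map $M\otimes T^0(A)\to T^0(M)$ is bijective for finite free $M$, and hence for all finite $M$ by right exactness. Thus $(-)\otimes T^0(A)$ is exact on finite modules, so $T^0(A)$ is flat. Taking $M=k$ identifies its reduction.
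\end{proof}

\begin{lemma}\label{lemma-nakayama}
A map of flat $A$-modules which is bijective modulo $\fm$ is bijective.
\end{lemma}
\begin{proof}
Since $\fm$ is nilpotent, any module $M$ with $k\otimes M=0$ is zero. This applies to the cokernel. As the target is flat, it then applies to the kernel.
\end{proof}

\begin{lemma}\label{lemma-glue}
Let $Z$ be a separated $k$-scheme. Let $U\mapsto R_U$ be a presheaf of flat commutative $A$-algebras on the affine opens of $Z$, whose reduction modulo $\fm$ is isomorphic to the presheaf of $k$-algebras $U\mapsto\cO_Z(U)$. Then $Z$ lifts to $A$.
\end{lemma}
\begin{proof}
The scheme $\Spec R_U$ is a lift of $U$ and has the same underlying space. For $V\subset U$, the morphism $\Spec R_V\to\Spec R_U$ is the inclusion on spaces, and it is bijective on local rings by Lemma \ref{lemma-nakayama}. Hence it is an open immersion. Intersections of affine opens of $Z$ are affine, so we can glue $\Spec R_U$ to $\Spec R_{U'}$ along $\Spec R_{U\cap U'}$. The cocycle condition holds because $R$ is a presheaf. The resulting scheme is flat over $A$ with reduction $Z$.
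\end{proof}

\subsection{Lifts of the trivial gerbe}
The two liftability hypotheses in Theorem \ref{theorem-main} are equivalent. We see this by the usual argument for pushing a lift forward along a map with no higher direct images of $\cO$ (see \cite{CvS} for schemes).

\begin{proposition}[{compare \cite[\S1.2.2]{Kurama}}]\label{proposition-gerbe}
Let $X$ be a separated $k$-scheme. If $X\times\BGm$ lifts to $A$, then so does $X$.
\end{proposition}
\begin{proof}
Let $\fX$ be a lift of $X\times\BGm$. It has the same open substacks as its reduction. For an affine open $U\subset X$, let $\fX_U\subset\fX$ be the open substack with reduction $U\times\BGm$. Since $\fX$ is flat, the functors
\[
T^i(M)=\rH^i(\fX_U,M\otimes\cO_{\fX})
\]
take short exact sequences to long exact sequences. The group $T^i(k)=\rH^i(U\times\BGm,\cO)$ is the cohomology of the linearly reductive group $\Gm$ with coefficients in the trivial representation $\cO_X(U)$. It is therefore $\cO_X(U)$ for $i=0$ and zero otherwise. By Lemma \ref{lemma-flat}, the presheaf $U\mapsto\rH^0(\fX_U,\cO_{\fX})$ satisfies the hypotheses of Lemma \ref{lemma-glue}.
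\end{proof}

\section{Lifting complexes}\label{section-complexes}

In this section, $X$ is a $k$-scheme with a fixed lift $\cX$. Sheaves of modules are not assumed to be quasi-coherent. We use two standard facts about modules on a ringed space.
\begin{enumerate}
\item Every module has an injective hull, that is, an essential embedding into an injective module (\cite[Ch.~II, \S6]{Gabriel}).
\item Every complex is quasi-isomorphic to a K-injective complex with injective terms (\cite[Tag 079P]{Stacks}). Morphisms to a K-injective complex in the derived category are homotopy classes of chain maps. For a bounded below complex, an ordinary injective resolution will do.
\end{enumerate}
We regard $\cO_X$-modules as the $\cO_{\cX}$-modules killed by $\fm$. For an $\cO_{\cX}$-module $J$, let $\overline{J}\subset J$ be the \emph{subsheaf} of sections killed by $\fm$. For graded modules $J$ and $K$, put $\Hom^i(J,K)=\prod_n\Hom(J^n,K^{n+i})$.

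\begin{lemma}[{see \cite[Proposition 2.9, Corollary 6.15]{LVdB}}]\label{lemma-injectives}
\leavevmode
\begin{enumerate}
\item Every injective $\cO_X$-module is of the form $\overline{J}$ for an injective $\cO_{\cX}$-module $J$.
\item If $J$ and $K$ are graded $\cO_{\cX}$-modules with injective terms, then restriction makes $\Hom^i(J,K)$ a lift of $\Hom^i(\overline{J},\overline{K})$.
\end{enumerate}
\end{lemma}
\begin{proof}
\leavevmode
\begin{enumerate}
\item Let $I$ be an injective $\cO_X$-module, and let $J$ be its injective hull as an $\cO_{\cX}$-module. The inclusion of $\cO_X$-modules $I\subset\overline{J}$ is both essential and split, so it is an equality.
\item For an open subscheme $j:W\to\cX$ and a finite $A$-module $M$, we have
\[
\Hom_A(M,J^n(W))=\Hom_{\cO_{\cX}}(j_!(M\otimes\cO_W),J^n).
\]
This is exact in $M$, because $\cX$ is flat, extension by zero is exact, and $J^n$ is injective. Hence the graded sheaf $\sHom_A(M,J):W\mapsto\Hom_A(M,J(W))$ is an exact contravariant functor of $M$. It takes $A\to k$ to the inclusion $\overline{J}\subset J$. Since $K$ has injective terms,
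\[
T^0(M)=\Hom^i(\sHom_A(M,J),K)
\]
is an exact covariant functor. We have $T^0(A)=\Hom^i(J,K)$ and $T^0(k)=\Hom^i(\overline{J},K)=\Hom^i(\overline{J},\overline{K})$, so Lemma \ref{lemma-flat} gives the claim.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[{see \cite[\S3]{Lowen-obstruction}}]\label{lemma-differential}
Let $E\in\rD(\cO_X)$ satisfy $\Ext^2(E,E)=0$. There is a complex $J$ of injective $\cO_{\cX}$-modules such that $\overline{J}$ is K-injective and represents $E$.
\end{lemma}
\begin{proof}
Represent $E$ by a K-injective complex $I$ with injective terms. By Lemma \ref{lemma-injectives}, there is a graded module $J$ with injective terms and $\overline{J}=I$, and the graded algebra $C=\Hom^\bullet(J,J)$ is a lift of $\Hom^\bullet(I,I)$. Choose $d\in C^1$ reducing to the differential of $I$. Then $d^2\in\fm C$.

Suppose that $d^2\in\fm^nC$ for some $n\geq1$. By flatness,
\[
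\fm^nC/\fm^{n+1}C=(\fm^n/\fm^{n+1})\otimes_k\Hom^\bullet(I,I).
\]
The right hand side is a complex with $\rH^2=0$, and its differential is induced by the graded commutator with $d$. Since $d$ commutes with $d^2$, the class of $d^2$ is a cocycle. So there is an $h\in\fm^nC^1$ with $d^2\equiv dh+hd$ modulo $\fm^{n+1}C$. As $h^2\in\fm^{2n}C$, we get $(d-h)^2\in\fm^{n+1}C$. Replace $d$ by $d-h$ and repeat. Since $\fm$ is nilpotent, we reach $d^2=0$.
\end{proof}

\begin{proposition}\label{proposition-category}
Let $(E_s)_{s\in S}$ be objects of $\rD(\cO_X)$ with $\Ext^2(E_s,E_s)=0$. There are an $A$-linear category $\cC$ with set of objects $S$ and an $A$-linear functor $\cC\to\rD(\cO_X)$, $s\mapsto E_s$, which makes $\cC(s,t)$ a lift of $\Hom(E_s,E_t)$ whenever $\Ext^{-1}(E_s,E_t)=\Ext^1(E_s,E_t)=0$.
\end{proposition}
\begin{proof}
Choose $J_s$ for each $E_s$ by Lemma \ref{lemma-differential}. Let $\cC(s,t)$ be the module of homotopy classes of chain maps $J_s\to J_t$, and let the functor be restriction to $\overline{J_s}\to\overline{J_t}$. By Lemma \ref{lemma-injectives}(2), $\Hom^\bullet(J_s,J_t)$ is a complex of flat $A$-modules whose reduction computes $\Ext^\bullet(E_s,E_t)$. Now apply Lemma \ref{lemma-flat} to $T^i(M)=\rH^i(M\otimes\Hom^\bullet(J_s,J_t))$.
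\end{proof}

\section{Construction of the lift}\label{section-construction}

Let $X$ be a $k$-scheme which lifts to $A$, let $Y$ be a smooth separated $k$-scheme, and let $\Phi:\Dqc(Y)\to\Dqc(X)$ be a fully faithful $k$-linear exact functor. The letters $U,V,W$ denote affine opens of $Y$.

\subsection{The rings and their restriction maps}\label{subsection-rings}
The inclusion $j_U:U\to Y$ is affine, so $j_{U*}\cO_U=\mathrm{R}j_{U*}\cO_U$ is a quasi-coherent sheaf. Put $E_U=\Phi(j_{U*}\cO_U)$. For $V\subset U$, the restriction of $j_{U*}\cO_U$ to $V$ is $\cO_V$. Full faithfulness and adjunction therefore give
\begin{equation}\label{equation-ext}
\Ext^i(E_U,E_V)=\Ext^i_V(\cO_V,\cO_V)=
\begin{cases}
\cO_Y(V)&\text{if }i=0,\\
0&\text{if }i\neq0.
\end{cases}
\end{equation}
Here $f\in\cO_Y(V)$ corresponds to the map $j_{U*}\cO_U\to j_{V*}\cO_V$ which restricts a section to $V$ and multiplies it by $f$. In particular, for $W\subset V\subset U$, composition is given by
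\begin{equation}\label{equation-composition}
g\circ f=g\cdot f|_W\qquad(f\in\cO_Y(V),\ g\in\cO_Y(W)).
\end{equation}

By \eqref{equation-ext}, Proposition \ref{proposition-category} applies to the family $(E_U)$. It gives an $A$-linear category $\cC$ in which $\cC(U,V)$ is a lift of $\cO_Y(V)$ for all $V\subset U$, and in which composition reduces to \eqref{equation-composition}. From here on we use only $\cC$. Define
\[
R_U=\cC(U,U).
\]
This is an associative $A$-algebra lifting $\cO_Y(U)$. For $V\subset U$, call $r\in\cC(U,V)$ a \textbf{restriction arrow} if it reduces to $1\in\cO_Y(V)$. Restriction arrows exist for all $V\subset U$. They include the identities and are closed under composition.

\begin{lemma}\label{lemma-restriction}
For a restriction arrow $r\in\cC(U,V)$, the map $R_V\to\cC(U,V)$, $b\mapsto br$, is bijective. The equation
\[
\varphi_r(a)\,r=r\,a\qquad(a\in R_U)
\]
defines an $A$-algebra homomorphism $\varphi_r:R_U\to R_V$, which reduces to the restriction map $\cO_Y(U)\to\cO_Y(V)$. Moreover, $\varphi_{\mathrm{id}}=\mathrm{id}$, and $\varphi_{sr}=\varphi_s\varphi_r$ for every restriction arrow $s\in\cC(V,W)$.
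\end{lemma}
\begin{proof}
The map $b\mapsto br$ reduces to the identity of $\cO_Y(V)$, so it is bijective by Lemma \ref{lemma-nakayama}. Thus $\varphi_r$ is well defined, $A$-linear and unital, and $\varphi_{\mathrm{id}}=\mathrm{id}$. By \eqref{equation-composition}, its reduction is $f\mapsto f|_V$. The remaining claims follow from
\[
raa'=\varphi_r(a)\,ra'=\varphi_r(a)\varphi_r(a')\,r,
\qquad
sra=s\,\varphi_r(a)\,r=\varphi_s(\varphi_r(a))\,sr.\qedhere
\]
\end{proof}

\subsection{Commutativity}
\begin{lemma}\label{lemma-commutative}
If $\rH^0(Y,\bigwedge^2\rT_{Y/k})=0$, then every $R_U$ is commutative.
\end{lemma}
\begin{proof}
Since $\fm$ is nilpotent, it suffices to show by induction on $n\geq1$ that $[R_U,R_U]\subset\fm^nR_U$ for all $U$. This holds for $n=1$ because $\cO_Y(U)$ is commutative.

Assume that it holds for $n$, and put $N=\fm^n/\fm^{n+1}$. The commutator is $A$-bilinear, so $[\fm R_U,R_U]\subset\fm^{n+1}R_U$. It therefore induces a $k$-bilinear map
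\[
\{-,-\}_U:\cO_Y(U)\times\cO_Y(U)\to\fm^nR_U/\fm^{n+1}R_U=N\otimes_k\cO_Y(U),
\]
where the equality holds by flatness. Left and right multiplication by $R_U$ on the target both factor through the usual action of $\cO_Y(U)$. Hence the identities $[a,a]=0$ and $[a,bc]=[a,b]c+b[a,c]$ show that $\{-,-\}_U$ is alternating and is a derivation in each variable. In other words, there is an $\cO_U$-linear map
\[
\pi_U:\Omega^2_{U/k}\to N\otimes_k\cO_U,\qquad \mathrm{d}f\wedge\mathrm{d}g\mapsto\{f,g\}_U.
\]

For $V\subset U$, choose any restriction arrow $r\in\cC(U,V)$. The $A$-algebra map $\varphi_r$ preserves commutators and reduces to restriction of functions, so
\[
\{f,g\}_U|_V=\{f|_V,g|_V\}_V\qquad(f,g\in\cO_Y(U)).
\]
The forms $\mathrm{d}f\wedge\mathrm{d}g$ with $f,g\in\cO_Y(U)$ generate the sheaf $\Omega^2_{U/k}$, so $\pi_U|_V=\pi_V$. The maps $\pi_U$ thus glue to an element of
\[
\Hom(\Omega^2_{Y/k},N\otimes_k\cO_Y)=N\otimes_k\rH^0(Y,{\textstyle\bigwedge^2}\rT_{Y/k})=0.
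\]
(Exterior powers of vector bundles commute with duals in every characteristic.) So all the brackets $\{-,-\}_U$ vanish, which says that $[R_U,R_U]\subset\fm^{n+1}R_U$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{theorem}\label{theorem-lift}
Let $X$ and $Y$ be separated $k$-schemes with $Y$ smooth, and let $\Phi:\Dqc(Y)\to\Dqc(X)$ be a fully faithful $k$-linear exact functor. If $\rH^0(Y,\bigwedge^2\rT_{Y/k})=0$ and $X$ or $X\times\BGm$ lifts to $A$, then $Y$ lifts to $A$.
\end{theorem}
\begin{proof}
By Proposition \ref{proposition-gerbe}, $X$ lifts in either case. We therefore have the rings $R_U$ of \S\ref{subsection-rings}, and they are commutative by Lemma \ref{lemma-commutative}.

Let $r,r'\in\cC(U,V)$ be restriction arrows. By Lemma \ref{lemma-restriction}, $r'=ur$ for some $u\in R_V$. Since $u$ is central, every $a\in R_U$ satisfies
\begin{equation}\label{equation-independence}
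r'a=u\,\varphi_r(a)\,r=\varphi_r(a)\,ur=\varphi_r(a)\,r'.
\end{equation}
Hence $\varphi_{r'}=\varphi_r$, so this map depends only on the pair $V\subset U$. By Lemma \ref{lemma-restriction}, these maps make $U\mapsto R_U$ a presheaf of flat commutative $A$-algebras with reduction $U\mapsto\cO_Y(U)$. Lemma \ref{lemma-glue} now gives a lift of $Y$.
\end{proof}

Theorem \ref{theorem-main} is the special case in which $X$ and $Y$ are smooth and proper and $\Phi$ is an equivalence. In that case the lift is smooth and proper over $A$, as is any flat lift of a smooth proper scheme to an artinian ring.

\section{Square-zero variant}\label{section-square-zero}

Over a square-zero thickening of $k$, such as $W_2(k)$ for perfect $k$, one can drop the hypothesis on bivector fields by symmetrizing the product.

\begin{theorem}[{see \cite[Theorem B(1)]{Moore} for equivalences}]
Suppose that $\fm^2=0$ and $\characteristic(k)\neq2$. Then Theorem \ref{theorem-lift} holds without the assumption $\rH^0(Y,\bigwedge^2\rT_{Y/k})=0$.
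\end{theorem}
\begin{proof}
Form the rings $R_U$ as before. Commutators lie in $\fm R_U$, so $[\fm R_U,R_U]\subset\fm^2R_U=0$ and $\fm R_U$ is central. If $r$ and $r'=ur$ are restriction arrows from $U$ to $V$, then $u\in1+\fm R_V$ is central, and \eqref{equation-independence} still holds. Thus $U\mapsto R_U$ is a presheaf of associative algebras.

Give each $R_U$ the new product $a*b=\frac12(ab+ba)$. It is commutative, unital and $A$-bilinear, it is preserved by the maps $\varphi_r$, and it reduces to the product of $\cO_Y(U)$. It is associative because commutators are central:
\[
(a*b)*c-a*(b*c)=\tfrac14[b,[a,c]]=0.
\]
Lemma \ref{lemma-glue} applies to the presheaf $U\mapsto(R_U,*)$.
\end{proof}

\end{document}
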